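\documentclass[12pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{clrscode3e}
\usepackage{fancybox}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\NN}{NN}

\begin{document}

\title{An Elementary Algorithm for\\ Shortest Paths in Unit Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the intersection graph of $n$ congruent disks in the plane, given by their centres. Cabello and Jej\v{c}i\v{c} proved that a shortest path tree can be found in $\OO(n\log n)$ time for unit edge weights, and in $\OO(n^{1+\varepsilon})$ time for Euclidean edge weights. We give a short proof of both bounds from first principles. The weighted algorithm is deterministic and takes $\OO(n\log^2 n)$ time and linear space. Apart from a grid, its only geometric tool is one plane sweep that answers a batch of nearest neighbour queries on a fixed point set.
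\end{abstract}

\section{Introduction}

A set $P$ of $n$ points in the plane determines the \emph{unit disk graph} $G(P)$, in which two points $p,q\in P$ are adjacent when $\|p-q\|\le 1$. The edge $pq$ has length $1$ in the \emph{unweighted} case and length $\|p-q\|$ in the \emph{weighted} case. We are given $P$ and a source $s\in P$, and we want a shortest path tree from $s$ without listing the edges, of which there may be quadratically many. As usual for this problem, we work in the real RAM with square roots.

Cabello and Jej\v{c}i\v{c}~\cite{cj} solve the unweighted case in $\OO(n\log n)$ time. They solve the weighted case in $\OO(n^{1+\varepsilon})$ time for any fixed $\varepsilon>0$, improving on Roditty and Segal~\cite{rs}. Their weighted algorithm is short because the work is done by a dynamic structure for weighted bichromatic closest pairs, which rests on vertical decompositions of shallow levels in arrangements of surfaces~\cite{aes,epp}.

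Two later approaches avoid that structure, and both take $\OO(n\log^2 n)$ time. Wang and Xue~\cite{wx} run Dijkstra's algorithm one grid cell at a time, with two differently implemented updates per cell. They need a procedure that finds the first disk of a sequence containing each query point, and weighted nearest neighbour searching under insertions. Brewer and Wang~\cite{bw26} have a very short main loop, but it drives two dynamic structures: one for unit disk emptiness queries under deletions~\cite{eik}, and one for weighted nearest neighbours under insertions and deletions of the lightest point. Both approaches are built on additively weighted Voronoi diagrams and planar point location. The best bound we know of, $\OO(n\log^2 n/\log\log n)$, comes from a refinement of the first approach~\cite{bw24}.

Our aim is a simpler proof, and we do not improve that bound. For the weighted case we obtain $\OO(n\log^2 n)$ time, and hence the theorem of Cabello and Jej\v{c}i\v{c}, in three steps.
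\begin{itemize}
\item Dijkstra's order is replaced by a fixed schedule: for $i=0,1,2,\dots$, relax twice all edges leaving the points whose tentative distance is in $[i,i+1)$.
\item A short recursion reduces each relaxation to nearest neighbour problems in which all sites and all queries are known in advance.
\item Such a problem is solved by a plane sweep whose correctness comes down to one Lipschitz inequality.
\end{itemize}
The static problem in the last step is a special case of a tool that both earlier approaches take from the literature. A reader who grants it needs only the short Lemmata~\ref{le:grid}, \ref{le:relax} and~\ref{le:correct}. We prove it nevertheless, so that the whole argument assumes nothing beyond sorting, balanced search trees and priority queues. We make no general position assumption.

Several ideas are borrowed. Chan and Skrepetos~\cite{cs} used a grid for the unweighted case, and Section~\ref{sec:unweighted} is a variant of their search. The closest work is that of Wang and Xue~\cite{wx}. From it we take the batching of relaxations and two observations: a short subpath can be replaced by one edge, and a point with a light neighbour may ignore the length constraint on heavier points. Related batched updates appear in~\cite{aox,kkss}, and we do not claim the halving by weight as new. The schedule is an instance of the $\Delta$-stepping of Meyer and Sanders~\cite{ms}. Sweeping for unweighted nearest neighbours goes back to Hinrichs, Nievergelt and Schorn~\cite{hns}. What we add is the two-pass analysis of the schedule, the resulting reduction of the whole problem to one static primitive, and the short verification of that primitive.

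\paragraph{Organization}
Section~\ref{sec:unweighted} sets up the grid and settles the unweighted case. Section~\ref{sec:weighted} contains the sweep and the weighted algorithm. Two questions are raised at the end.

\section{Unweighted shortest paths}
\label{sec:unweighted}

We begin with notation and a lemma that serve both cases. Let $d(p)$ be the distance from $s$ to $p$ in $G(P)$. No edge is longer than $1$, so the \emph{layers}
\[
  W_i~=~\{p\in P \mid i\le d(p)<i+1\},\qquad i=0,\dots,n-1,
\]
partition the points reachable from $s$. Points with $\|p-s\|>n$ are unreachable, and we set them aside at the start.

Cover the plane with a grid of half-open square cells of side $1/2$, with a vertex at $s$. The \emph{block} of a point is the $5\times5$ array of cells centred at its cell. For $A\subseteq P$, let $N(A)$ be the set of points of $P$ that lie in the block of some point of $A$. Thus $N(A)$ contains $A$ and all its neighbours in $G(P)$.

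\begin{lemma}\label{le:grid}
In both the unweighted and the weighted case, $\sum_i |N(W_i)|\le 50n$. After $\OO(n\log n)$ preprocessing time, $N(A)$ can be listed for any given $A\subseteq P$ in $\OO(|N(A)|\log n)$ time.
\end{lemma}

\begin{proof}
Two points in one cell are adjacent, so a cell meets at most two layers. If $p\in N(W_i)$, then one of the $25$ cells in the block of $p$ meets $W_i$. This happens for at most $50$ values of $i$.

In the preprocessing we find the cell of each point by binary search among $\OO(n)$ rows and columns, and we sort the points by cell. Given $A$, we generate the $25|A|$ cells of its blocks, remove repetitions, and look up the points in each cell.
\end{proof}

We also use that, for point sets $A$ and $B$ of total size $m$, a closest point of $A$ can be found for every point of $B$ in $\OO(m\log m)$ total time. This classical fact is the case of zero weights in Lemma~\ref{le:nn}, whose proof is independent of this section.

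\begin{thm}\label{thm:unweighted}
Given a set $P$ of $n$ points in the plane and $s\in P$, a shortest path tree from $s$ in the unweighted graph $G(P)$ can be found in $\OO(n\log n)$ time.
\end{thm}

\begin{proof}
We have $W_0=\{s\}$. Suppose that $W_0,\dots,W_i$ are known and $W_i\ne\emptyset$. For every $b\in N(W_i)$ outside these layers, find a closest point $a\in W_i$. Then $b\in W_{i+1}$ exactly when $\|a-b\|\le1$, and in that case we make $a$ the parent of $b$. Since $W_{i+1}\subseteq N(W_i)$, this yields the entire next layer. The step takes $\OO(|N(W_i)|\log n)$ time, and Lemma~\ref{le:grid} bounds the sum.
\end{proof}

\section{Weighted shortest paths}
\label{sec:weighted}

From now on the edge $pq$ has length $\|p-q\|$. We treat the nearest neighbour problem first, then state the algorithm, and then analyse it.

\subsection{Batched nearest neighbours}

Let $A$ be a nonempty finite set of points, called \emph{sites}, where each $a\in A$ has a real weight $w_a$. Put
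\[
  f_a(x)~=~w_a+\|x-a\|,
\]
and let $\NN(A,x)$ denote any site $a\in A$ minimizing $f_a(x)$. Each $f_a$ is $1$-Lipschitz, that is, $|f_a(x)-f_a(z)|\le\|x-z\|$. The same then holds for a minimum of such functions.

The next lemma is usually obtained by point location in the weighted Voronoi diagram built by Fortune's algorithm~\cite{for}. Since the queries are known in advance, it is enough to keep track of one line.

\begin{lemma}\label{le:nn}
Given weighted sites $A$ and a set $B$ of points, with $m=|A|+|B|$, we can compute $\NN(A,b)$ for all $b\in B$ in $\OO(m\log m)$ time and $\OO(m)$ space.
\end{lemma}

\begin{proof}
Rotate the plane slightly so that distinct points of $A\cup B$ have distinct heights; a small enough rotation can be read off the sorted coordinates. It suffices to find for each $b$ the best site that is not above $b$, if there is one, and then to repeat the procedure upside down.

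We move a horizontal line $\ell$ upwards, starting at the lowest site. Let $F$ be the minimum of $f_a$ over the sites reached so far. We keep $\ell$ divided by \emph{breakpoints} into closed intervals, each labelled with one of these sites, so that
\begin{equation}\label{eq:inv}
  F=f_a \quad\text{on every interval labelled } a.
\end{equation}
Adjacent intervals with the same label are merged. Initially there is one interval. When $\ell$ reaches a point $b\in B$, we report the label of an interval containing $b$. If $b$ is also a site, we process it as a site first.

\emph{Reaching a site $c$.} Here $F$ refers to the earlier sites. If $w_c\ge F(c)$, then $f_c\ge F$ everywhere by the Lipschitz property, and nothing changes. Suppose that $w_c<F(c)$. As we walk along $\ell$ away from $c$, the function $f_c$ grows at rate $1$, while each earlier $f_a$ grows at a smaller rate because $a$ is below $\ell$. So $f_c-F$ strictly increases, and $J=\{x\in\ell\mid f_c(x)\le F(x)\}$ is an interval around $c$. We scan from $c$ in both directions and delete the breakpoints lying in $J$. Each finite end of $J$ is then found by solving $f_c=f_a$ on the interval where the scan stopped, $a$ being its label. Labelling $J$ with $c$ restores~\eqref{eq:inv}.

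\emph{Moving between sites.} A breakpoint $v$ between the labels $a$ and $c$ lies on the curve $f_a=f_c$. This is a branch of a hyperbola with foci $a$ and $c$, possibly degenerated to a line or a ray. In all cases it has a parametrization $o+u\cosh\theta+u'\sinh\theta$, where $o$ is the midpoint of $ac$ and $u,u'$ are vectors. Its height $h(\theta)$ above $o$ satisfies $h''=h$, and $h>0$ at $v$ because $o$ is below $\ell$. Hence, in one direction from $v$, the height increases strictly and without bound. We let $v$ slide along this arc as $\ell$ rises. When breakpoints collide, we delete the intervals between them and continue with a single breakpoint between the two surviving intervals.

We claim that this preserves~\eqref{eq:inv}. Let $\ell$ move from $\ell_0$ to $\ell_1$, with no site or collision strictly in between. The intervals sweep out regions that cover the strip between the two lines. Define $g=f_a$ on each region labelled $a$; the definitions agree along the arcs. The arcs cut any segment in the strip into finitely many pieces, each within one region, so $g$ is $1$-Lipschitz. Take a point $x$ of the strip and any site $c$ already processed. The segment $cx$ meets $\ell_0$ in a point $z$, where $g(z)=F(z)\le f_c(z)$. Therefore
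\[
  g(x)~\le~ g(z)+\|x-z\|~\le~ f_c(z)+\|x-z\|~=~f_c(x).
\]
Thus $g\le F$. Since $g\ge F$ by definition, the claim follows.

\emph{Running time.} We store the breakpoints, represented by their arcs, in a balanced search tree. For every two consecutive breakpoints, a priority queue holds the height at which their arcs first meet, if they do. Intersecting an arc with $\ell$ or with the next arc takes constant time: the equations $f_a(x)=r$ square to $\|x-a\|^2=(r-w_a)^2$, and differences of these are linear in $(x,r)$, which leaves one quadratic equation. A site adds at most two breakpoints. Every collision, and every step of a scan except the last, lowers the number of breakpoints. So there are $\OO(m)$ operations on the tree and the queue, each taking $\OO(\log m)$ time.
\end{proof}

\subsection{Algorithm}

For every point $p$ we store a tentative distance $\dist[p]$ and a tentative parent $\pi[p]$. The algorithm, shown in Figure~\ref{fig:algo}, has one \emph{round} for each $i=0,\dots,n-1$, and a round consists of two identical \emph{passes}. A pass takes the points with tentative distance in $[i,i+1)$ as sites and relaxes the edges leaving them. The weights are copied from $\dist[\cdot]$ when the pass begins and stay fixed during it.

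After initialization, the tables change through only one operation. To \emph{offer} a site $a$ to a point $b$ means:
\[
  \text{if } \|a-b\|\le 1 \text{ and } f_a(b)<\dist[b],
  \text{ then set } \dist[b]=f_a(b) \text{ and } \pi[b]=a.
\]
Offering every site of $A$ to every point of $B$ would be too slow. The procedure \proc{Relax} obtains the same distances by splitting $A$ into a light half and a heavy half. A point with no light site within distance $1$ needs only the heavy half. For any other point, one nearest neighbour query disposes of the heavy half. Each point therefore enters only one recursive call.

\begin{figure}[htb]
\centering
\ovalbox{
\begin{minipage}{.92\hsize}
\begin{codebox}
\Procname{$\proc{LayeredPaths}(P,s)$}
\li $\dist[p]\gets\infty$ and $\pi[p]\gets\const{nil}$ for all $p\in P$
\li $\dist[s]\gets 0$
\li \For $i\gets 0,\dots,n-1$ \Do
\li   \kw{repeat twice} \Do
\li     $A\gets\{p\in P\mid i\le\dist[p]<i+1\}$
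\li     $w_a\gets\dist[a]$ for all $a\in A$
\li     $\proc{Relax}(A,N(A))$
      \End
    \End
\li \Return $\dist[\cdot]$ and $\pi[\cdot]$
\end{codebox}
\begin{codebox}
\Procname{$\proc{Relax}(A,B)$}
\li \If $|A|\le 1$ \Then
\li   offer $a$ to $b$ for all $a\in A$ and $b\in B$
\li   \Return
    \End
\li let $L$ consist of the $\lfloor |A|/2\rfloor$ lightest sites of $A$, and let $H\gets A\setminus L$
\li $B'\gets\{b\in B\mid \min_{a\in L}\|a-b\|\le 1\}$
\li offer $\NN(H,b)$ to $b$ for all $b\in B'$
\li $\proc{Relax}(L,B')$
\li $\proc{Relax}(H,B\setminus B')$
\end{codebox}
\end{minipage}}
\caption{The weighted algorithm. Ties are broken arbitrarily. Lines 5 and 6 of \proc{Relax} each use Lemma~\ref{le:nn} once, the former with zero weights.}
\label{fig:algo}
\end{figure}

\subsection{Correctness and Complexity}

\begin{lemma}\label{le:relax}
Let $A,B\subseteq P$. After $\proc{Relax}(A,B)$ we have $\dist[b]\le f_a(b)$ for all $a\in A$ and $b\in B$ with $\|a-b\|\le1$. The call takes $\OO((|A|+|B|)\log^2 n)$ time and linear space.
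\end{lemma}

\begin{proof}
Offers never increase $\dist[\cdot]$. We use induction on $|A|$, the case $|A|\le1$ being clear. Let $\|a-b\|\le1$. If $b\notin B'$, then $a\in H$ and line~8 handles the pair. If $b\in B'$ and $a\in L$, then line~7 does.

There remains the case $b\in B'$ and $a\in H$. The site $c=\NN(H,b)$ satisfies $f_c(b)\le f_a(b)$, so if $\|c-b\|\le 1$, the offer in line~6 suffices. If $\|c-b\|>1$, choose $a'\in L$ with $\|a'-b\|\le1$. After line~7 we have
\[
  \dist[b]~\le~ f_{a'}(b)~\le~ w_{a'}+1~\le~ w_c+1~<~f_c(b)~\le~ f_a(b).
\]

The recursion has depth $\OO(\log n)$. The calls at one depth receive disjoint subsets of $A$ and disjoint subsets of $B$, so by Lemma~\ref{le:nn} they take $\OO((|A|+|B|)\log n)$ time together. Splitting the two sets in place keeps the space linear.
\end{proof}

Every finite value of $\dist[p]$ is the length of a walk from $s$ to $p$, so $\dist[p]\ge d(p)$ at all times. Call $p$ \emph{exact} if equality holds. An exact point remains exact.

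\begin{lemma}\label{le:correct}
Every point of $W_i$ is exact after the first pass of round $i$. In both passes of round $i$ we have $A\subseteq W_i$.
\end{lemma}

\begin{proof}
If a point $q\in W_j$ is exact when a pass of round $j$ begins, then $q\in A$ and $w_q=d(q)$. By Lemma~\ref{le:relax}, after that pass
\begin{equation}\label{eq:relaxed}
  \dist[p]\le d(q)+\|p-q\| \qquad\text{whenever } \|p-q\|\le 1.
\end{equation}

We use induction on $i$. Let $p\in W_i$, and let $q$ be the first point of $W_i$ on a shortest path from $s$ to $p$. Then $q$ is exact when round $i$ begins. Indeed, either $q=s$, or the predecessor of $q$ lies in an earlier layer $W_j$, and~\eqref{eq:relaxed} applies to that predecessor in the second pass of round $j$. The subpath from $q$ to $p$ has length $d(p)-d(q)$, and therefore
\[
  \|p-q\|~\le~ d(p)-d(q)~<~1 .
\]
By~\eqref{eq:relaxed}, the first pass of round $i$ gives $\dist[p]\le d(q)+\|p-q\|\le d(p)$.

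For the second statement, a point $a\in A$ has $d(a)\le\dist[a]<i+1$. It cannot lie in an earlier layer, because it would then be exact and have $\dist[a]<i$.
\end{proof}

\begin{thm}\label{thm:weighted}
Given a set $P$ of $n$ points in the plane and $s\in P$, the algorithm $\proc{LayeredPaths}(P,s)$ finds the distances and a shortest path tree from $s$ in the weighted graph $G(P)$. It takes $\OO(n\log^2 n)$ time and $\OO(n)$ space. In particular, it takes $\OO(n^{1+\varepsilon})$ time for every fixed $\varepsilon>0$.
\end{thm}

\begin{proof}
By Lemma~\ref{le:correct} all reachable points become exact, and the others keep the value $\infty$. Let $p\ne s$ be reachable, and consider the last offer that changed $\dist[p]$, made by $a=\pi[p]$ with weight $w_a$. Offering a point to itself changes nothing, so $a\neq p$ and $ap$ is an edge. Moreover,
\[
  d(p)~=~w_a+\|a-p\|~\ge~ d(a)+\|a-p\|~\ge~ d(p).
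\]
Hence $ap$ is the last edge of a shortest path to $p$, and $d(a)<d(p)$. It follows that $\pi[\cdot]$ describes a shortest path tree.

To obtain the sets $A$, we keep the points in doubly linked lists indexed by the integer part of $\dist[\cdot]$. A successful offer in round $i$ puts a point in list $i$ or $i+1$, which takes constant time. In round $i$ we have $A\subseteq W_i$, and so $A\subseteq N(A)\subseteq N(W_i)$. By Lemmata~\ref{le:grid} and~\ref{le:relax}, the total time is
\[
  \OO(n\log n)+\sum_{i=0}^{n-1}\OO\bigl(1+|N(W_i)|\log^2 n\bigr)~=~\OO(n\log^2 n).
\]
The tables, the lists, the sorted points and the current call of \proc{Relax} occupy $\OO(n)$ space.
\end{proof}

\section{Conclusions}

Both bounds of Cabello and Jej\v{c}i\v{c} follow from processing the graph in layers of unit width and answering static batches of nearest neighbour queries. Each point takes part in $\OO(1)$ batches in the unweighted case and in $\OO(\log n)$ batches in the weighted case. The extra factor comes entirely from the recursion in \proc{Relax}. We leave two questions.
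\begin{itemize}
\item Can the sweeps at different depths of \proc{Relax} share their work? Performing \proc{Relax} on $m$ points in $\OO(m\log m)$ time would give $\OO(n\log n)$ time overall. It is known that $\OO(n\log n)$ comparisons suffice in the algebraic decision tree model~\cite{bw24}.
\item Is there a comparably simple schedule for weighted intersection graphs of disks with arbitrary radii~\cite{aox}?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{aes}
P.~K. Agarwal, A.~Efrat, and M.~Sharir.
Vertical decomposition of shallow levels in 3-dimensional arrangements and its applications.
\emph{SIAM J. Comput.}, 29(3):912--953, 1999.

\bibitem{aox}
S.~An, E.~Oh, and J.~Xue.
Single-source shortest path problem in weighted disk graphs.
In \emph{Proc. SoCG}, 2025. arXiv:2504.06534.

\bibitem{bw24}
B.~W. Brewer and H.~Wang.
An improved algorithm for shortest paths in weighted unit-disk graphs.
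In \emph{Proc. CCCG}, 2024. arXiv:2407.03176.

\bibitem{bw26}
B.~W. Brewer and H.~Wang.
Shortest paths in geodesic unit-disk graphs.
In \emph{Proc. SoCG}, 2026. Improved full version: arXiv:2603.24872.

\bibitem{cj}
S.~Cabello and M.~Jej\v{c}i\v{c}.
Shortest paths in intersection graphs of unit disks.
\emph{Comput. Geom.}, 48(4):360--367, 2015. arXiv:1402.4855.

\bibitem{cs}
T.~M. Chan and D.~Skrepetos.
All-pairs shortest paths in unit-disk graphs in slightly subquadratic time.
In \emph{Proc. ISAAC}, 2016.

\bibitem{eik}
A.~Efrat, A.~Itai, and M.~J. Katz.
Geometry helps in bottleneck matching and related problems.
\emph{Algorithmica}, 31(1):1--28, 2001.

\bibitem{epp}
D.~Eppstein.
Dynamic Euclidean minimum spanning trees and extrema of binary functions.
\emph{Discrete Comput. Geom.}, 13:111--122, 1995.

\bibitem{for}
S.~Fortune.
A sweepline algorithm for Voronoi diagrams.
\emph{Algorithmica}, 2:153--174, 1987.

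\bibitem{hns}
K.~Hinrichs, J.~Nievergelt, and P.~Schorn.
An all-round sweep algorithm for 2-dimensional nearest-neighbor problems.
\emph{Acta Informatica}, 29:383--394, 1992.

\bibitem{kkss}
H.~Kaplan, M.~J. Katz, R.~Saban, and M.~Sharir.
The unweighted and weighted reverse shortest path problem for disk graphs.
In \emph{Proc. ESA}, 2023. arXiv:2307.14663.

\bibitem{ms}
U.~Meyer and P.~Sanders.
$\Delta$-stepping: a parallelizable shortest path algorithm.
\emph{J. Algorithms}, 49(1):114--152, 2003.

\bibitem{rs}
L.~Roditty and M.~Segal.
On bounded leg shortest paths problems.
\emph{Algorithmica}, 59(4):583--600, 2011.

\bibitem{wx}
H.~Wang and J.~Xue.
Near-optimal algorithms for shortest paths in weighted unit-disk graphs.
\emph{Discrete Comput. Geom.}, 64:1141--1166, 2020. arXiv:1903.05255.

\end{thebibliography}

\end{document}
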